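\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{Ques}{Question}

\newcommand{\Ld}{\operatorname{Ld}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On isoperimetric profiles of subalgebras of division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the isoperimetric profile of every subalgebra of the quotient division algebra of a Weyl algebra, of the enveloping algebra of a finite dimensional Lie algebra, and of the standard quantum algebras. It is either linear or of the form $n^{(e-1)/e}$ with $e$ an integer, and $e$ increases in every infinite dimensional extension of division subalgebras. We also prove Zhang's chain conjecture for all domains that embed in the quotient division algebra of an iterated Ore extension of a function field.
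\end{abstract}

\maketitle

\section*{Introduction}

Gromov \cite{Gr} carried the isoperimetric profile over from groups to algebras, and D'Adderio \cite{DA} developed its ring theory.

\begin{Def}
Let $A$ be an algebra over a field $K$, and write $|W|=\dim_KW$. A \emph{subframe} is a finite dimensional subspace $V\subset A$ containing $1$. Put
$$
\partial_V(W)=VW/W,\qquad I_*(n;A,V)=\min_{W\subset A,\ |W|=n}|\partial_V(W)|.
$$
If one of these functions asymptotically dominates all the others, its equivalence class is the \emph{isoperimetric profile} $I_*(A)$.
\end{Def}

D'Adderio proved that $I_*(A)\sim n^{(d-1)/d}$, with $d=\GK A$, for Weyl algebras, enveloping algebras and a list of quantum algebras \cite[Theorem 0.0.5]{DA}. He also proved that the profile is unchanged by right localization, and that it cannot increase on passing to a right Ore subdomain \cite[Theorems 0.0.1 and 0.0.3]{DA}. So $n^{(d-1)/d}$ is an upper bound for every right Ore subalgebra $B$ of the quotient division algebra of $A$. This does not say what the profile of $B$ is, nor when it is smaller than that of $A$. Growth gives no direct answer, since $B$ may meet $A$ only in $K$ and may contain free algebras \cite{ML}.

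We answer both questions for the following algebras.

\begin{Def}
An \emph{Ore tower of length $\ell$} is a division algebra $Q$ of one of two kinds. Either $Q$ is a finitely generated field of transcendence degree $\ell$ over $K$, or $Q=Q'(t;\sigma,\delta)$ is the quotient division algebra of an Ore extension of an Ore tower $Q'$ of length $\ell-1$, where $\sigma$ is an automorphism.

Let $A$ be a finitely generated domain of finite $GK$-dimension $d\geq1$.
\begin{itemize}
\item $A$ has \emph{type} (F) if it has a filtration $K=A_0\subset A_1\subset\cdots$ such that $\gr A$ is a finitely generated commutative domain, or a quantum skew polynomial algebra on homogeneous generators.
\item $A$ has \emph{type} (T) if its quotient division algebra is an Ore tower of length $d$, and its growth function lies between two positive multiples of $n^d$.
\end{itemize}
\end{Def}

The Weyl, enveloping and quantum algebras in D'Adderio's list have type (F), up to localization. For a division algebra $E$, let $e(E)$ be the supremum of the lengths $e$ of sequences $E=E^0,E^1,\dots,E^e$ in which each term is the residue algebra of a nontrivial discrete valuation, trivial on $K$, of the preceding one.

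\begin{Main}\label{main1}
Let $Q$ be the quotient division algebra of a domain of type {\rm(F)} or {\rm(T)} and of $GK$-dimension $d$. Every infinite dimensional subalgebra $B\subset Q$ has an isoperimetric profile. If $B$ is not right Ore, then $I_*(n;B)\sim n$. If $B$ is right Ore with quotient division algebra $E$, then
$$
I_*(n;B)\sim n^{\frac{e-1}{e}},\qquad\text{where } e=e(E)\in\{1,\dots,d\}.
$$
\end{Main}

We do not assume that $B$ is finitely generated. When $\gr A$ is a commutative domain as in (F), the exponent $e$ is the transcendence degree of the field generated by the leading symbols of the elements of $B$ (Corollary \ref{symbols}).

The second theorem decides exactly when D'Adderio's inequality for subdomains is strict inside $Q$. We state it using Zhang's lower transcendence degree $\Ld$ \cite{Z2}, whose definition is recalled in Section 1.3.

\begin{Main}\label{main2}
Let $Q$ be as in Theorem \ref{main1}, and let $E\subset D\subset Q$ be division subalgebras. Then $\Ld E=\Ld E^{\op}=e(E)$. If $D$ is finite dimensional over $E$ on one side, then $\Ld D=\Ld E$. If $D$ is infinite dimensional over $E$ on one side, then
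$$
\Ld D\geq \Ld E+1 .
$$
\end{Main}

The constant $1$ is optimal, as $K(x)\subset K(x,y)$ shows. For Ore towers of arbitrary growth we obtain inequalities. Call $E_0\subset\cdots\subset E_k$ a \emph{proper chain} of division algebras if each $E_i$ is infinite dimensional over $E_{i-1}$ on at least one side.

\begin{Main}\label{main3}
Let $E_0\subset\cdots\subset E_k$, with $k\geq 1$, be a proper chain in an Ore tower $Q$.
\begin{itemize}
\item[(i)] Some subframe $V$ of $E_k$ satisfies $I_*(n;E_k,V)\geq n^{(k-1)/k}$ for all $n\geq1$.
\item[(ii)] If $Q$ is the quotient division algebra of a finitely generated domain $A$, then $\Ld E_0+k\leq\GK A$.
\end{itemize}
\end{Main}

Zhang conjectured that a chain of finitely generated division subalgebras of the quotient division algebra of a finitely generated domain $A$, with every step of infinite left dimension, has length at most $\GK A$ (\cite[Conjecture 8.4]{Z2}, as stated in \cite{B1}). Part (i) proves this for every $A$ that embeds in an Ore tower, however long that tower may be.

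The closest earlier results are due to Bell. In \cite{B1} he proved Zhang's conjecture when $\GK A<3$. In \cite{B2} he proved that $\Ld E\leq\GK A-1$ when the quotient division algebra of $A$ has infinite left dimension over $E$. That result holds for all finitely generated Ore domains, but it does not iterate along a chain and it does not determine $\Ld E$. Our upper bounds build on his idea of cutting a subspace into pieces over $E$ and controlling the pieces by right multiplication. Our lower bounds use Zhang's valuation method; see \cite{Z2,FSS} for many computations of $\Ld$.

Ore towers are stratiform in the sense of Schofield \cite{Sc}, who showed that a division subring of finite index on one side in a stratiform division ring has finite index on the other. Lauritzen and Thomsen \cite{LT} recently proved equality of the two indices in twisted Calabi--Yau division algebras. The homological treatment of bimodules in Section 2 follows ideas of Schofield and of Yekutieli and Zhang \cite{YZ}.

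We do not prove the inequality of Theorem \ref{main2} for arbitrary finitely generated division algebras, and Zhang's conjecture remains open in general.

There are four sections.
\begin{itemize}
\item Section 1 contains the estimates that hold without structural hypotheses.
\item Section 2 constructs small, almost invariant subspaces of division subalgebras, first for filtered algebras and then for Ore extensions.
\item Section 3 proves Theorems \ref{main1} and \ref{main2} and gives examples.
\item Section 4 compares the profile with the $GK$-dimension and proves Theorem \ref{main3}.
\end{itemize}

\section{Definitions and basic estimates}

As in \cite{DA}, the field $K$ has characteristic zero. Homomorphisms and derivations are $K$-linear, bimodules are central over $K$, and valuations are trivial on $K$. A \emph{subspace} is a finite dimensional $K$-subspace unless another division algebra is named. We write $f\asymp g$ if $f/g$ lies between two positive constants for $n\geq1$. This implies $f\sim g$ in the sense of \cite{DA}. Boundaries of subspaces of a module are defined as for algebras.

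\subsection{Almost invariant subspaces}

The terms of a filtration are almost invariant under multiplication by fractions, on both sides.

\begin{Lem}\label{balls}
Let $A$ be a left and right Ore domain, filtered by subspaces $A_0\subset A_1\subset\cdots$, and let $\Omega$ be a finite subset of its quotient division algebra. There is a constant $C$ such that, for every $n\geq1$, some $X=A_N$ with $n<N\leq2n$ satisfies
$$
\sum_{q\in\Omega}\bigl(|X+qX|-|X|\bigr)+\sum_{q\in\Omega}\bigl(|X+Xq|-|X|\bigr)\leq\frac Cn\,|A_{2n}|.
$$
\end{Lem}

\begin{proof}
Choose $c$ so that each $q\in\Omega$ has the form $ab^{-1}=b'^{-1}a'$ with $a,b,a',b'\in A_c$. Put $A_i=0$ for $i<0$. Left multiplication by $q$ maps $bA_{N-c}\subset A_N$ into $A_N$, and right multiplication by $q$ maps $A_{N-c}b'\subset A_N$ into $A_N$. Hence each summand is at most $|A_N|-|A_{N-c}|$. The sum of these differences over $n<N\leq 2n$ is at most $c|A_{2n}|$.
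\end{proof}

The next lemma is a flexible form of the argument in \cite[Theorem 2.4]{Z2} and \cite[Section 2.4]{DA}. It holds for left and for right modules.

\begin{Lem}\label{peel}
Let $V_1,\dots,V_p$ be subframes of an algebra $S$, and put $\beta(U)=\sum_i|\partial_{V_i}(U)|$. Let $X\neq0$ be a subspace of an $S$-module. For every nonzero subspace $U\subset X$, let $\phi_U$ be an $S$-linear map, defined on the submodule generated by $U$, with $\phi_U(U)\neq0$. Then one of the spaces $Z=\phi_U(U)$ satisfies
$$
\beta(Z)/|Z|\leq\beta(X)/|X|.
$$
\end{Lem}

\begin{proof}
Put $U'=U\cap\ker\phi_U$. The restriction of $\phi_U$ to $V_iU$ has image $V_i\phi_U(U)$, and its kernel contains $V_iU'$. Thus
$$
|U|=|U'|+|\phi_U(U)|,\qquad \beta(U)\geq\beta(U')+\beta(\phi_U(U)).
$$
Start with $U=X$ and replace $U$ by $U'$ until reaching $0$. This gives spaces $Z_1,\dots,Z_r$ of the required form with $\sum|Z_i|=|X|$ and $\sum\beta(Z_i)\leq\beta(X)$.
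\end{proof}

\subsection{Valuations}

The following lower bound is essentially due to Zhang \cite[Theorems 4.3 and 5.2]{Z2}.

\begin{Prop}\label{lower}
Let $E$ be a division algebra and $e$ an integer with $1\leq e\leq e(E)$. There is a subframe $V$ of $E$ such that $|\partial_V(W)|\geq|W|^{(e-1)/e}$ for every nonzero subspace $W\subset E$.
\end{Prop}

\begin{proof}
Choose a surjective valuation $\nu:E^\times\to\Z$ whose residue algebra $\bar E$ has $e(\bar E)\geq e-1$, and an element $\pi$ of value $1$. Let $\bar V\subset\bar E$ be given by induction, with $\bar V=K$ if $e=1$. Let $V$ be spanned by $1$, $\pi$ and lifts of a basis of $\bar V$.

Put $P_j=\{q:\nu(q)\geq j\}$. As a left $\bar E$-module, $P_j/P_{j+1}\cong\bar E$. Let $W_j$ be the image of $W\cap P_j$ in this quotient, so that $|W|=\sum_j|W_j|$. We have $(VW)_j\supset\bar VW_j$, and multiplication by $\pi$ gives $|(VW)_j|\geq|W_{j-1}|$. Therefore, for each $i$,
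$$
b:=|\partial_V(W)|=\sum_j\bigl(|(VW)_j|-|W_j|\bigr)\geq\sum_{j>i}\bigl(|W_{j-1}|-|W_j|\bigr)=|W_i|.
$$
This settles the case $e=1$. If $e>1$, we also get
$$
b\geq\sum_{W_j\neq0}|W_j|^{1-1/(e-1)}\geq|W|\,b^{-1/(e-1)},
$$
which is the assertion.
\end{proof}

We will use two elementary facts about a valuation $\nu$ of a division algebra $D\supset E$. Elements whose values lie in distinct cosets of $\nu(E^\times)$ are independent over $E$ on both sides, when the value group is abelian. Units whose residues are independent over $\bar E$ on one side are independent over $E$ on that side.

\begin{Lem}\label{rank}
Let $E\subset D$ be division algebras.
\begin{itemize}
\item[(i)] If $E$ has a valuation whose value group is a subgroup of rank $r$ of a lexicographically ordered $\Z^m$, then $e(E)\geq r$.
\item[(ii)] If $D$ is finite dimensional over $E$ on one side, then $e(E)\geq e(D)$.
\end{itemize}
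\end{Lem}

\begin{proof}
(i) The first coordinate that does not vanish identically is a discrete valuation. The later coordinates induce a valuation on its residue algebra, with value group of rank $r-1$. Now use induction.

(ii) By the two facts above, a nontrivial discrete valuation of $D$ is nontrivial on $E$, and $\bar D$ is finite dimensional over $\bar E$ on one side. Now use induction on the length of a sequence of valuations starting at $D$.
\end{proof}

A finitely generated field of transcendence degree $r$ has a valuation as in (i). To obtain one, extend the lexicographic monomial valuation of a rational subfield of finite index.

\subsection{F\o lner bounds and the profile}

The \emph{lower transcendence degree} $\Ld E$ is the supremum of the numbers $u>0$ for which there are a subframe $V$ and a constant $c>0$ with $|\partial_V(W)|\geq c|W|^{1-1/u}$ for all $W\neq0$. It is $0$ if there is no such $u$. Zhang proved that $\Ld$ is monotone on division algebras, and that the quotient division algebra of an Ore domain $A$ has $\Ld$ at most $\GK A$ \cite{Z2}.

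\begin{Def}
A division algebra $E$ satisfies $(\Phi_s)$ if for every subframe $V$ there is a constant $C$ with the following property. For each $n\geq1$, some nonzero subspace $W_n\subset E$ has
\begin{equation}\label{phi}
|W_n|\leq Cn^s,\qquad|\partial_V(W_n)|\leq\frac Cn\,|W_n|.
\end{equation}
\end{Def}

\begin{Lem}\label{convert}
Let $E$ be a division algebra.
\begin{itemize}
\item[(i)] Suppose that for each $V$ there is a $C$ such that \eqref{phi} can be satisfied for infinitely many $n$. Then $e(E)\leq\Ld E\leq s$.
\item[(ii)] If $e(E)\geq1$ and $E$ satisfies $(\Phi_s)$ with $s>1$, then $I_*(m;E,V)=O(m^{1-1/s})$ for every subframe $V$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) Proposition \ref{lower} gives the first inequality. Since $|W_n|\geq1$, we have $s\geq0$. An inequality $|\partial_V(W)|\geq c|W|^{1-1/u}$ gives $(cn/C)^u\leq|W_n|\leq Cn^s$, whence $u\leq s$.

(ii) The function $I=I_*(\,\cdot\,;E,V)$ is subadditive (cf.\ \cite[Theorem 2.3.5]{DA}). Indeed, a valuation takes finitely many values on a subspace. So, given $W$ and $Z$, we have $W\cap Zq=0$ for an element $q\neq0$ of large value, and then $|\partial_V(W\oplus Zq)|\leq|\partial_V(W)|+|\partial_V(Z)|$.

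For $m\geq C$ take $n=\lfloor(m/C)^{1/s}\rfloor$, so that $|W_n|\leq m$. The remainder $m'$ of $m$ on division by $|W_n|$ is less than $m/2$, and
$$
I(m)\leq Cm/n+I(m')\leq C'm^{1-1/s}+I(m').
$$
Iterating gives a convergent geometric series.
\end{proof}

\section{Division subalgebras and ring-theoretic constructions}

In this section we establish $(\Phi_s)$ for division subalgebras, with an exponent that drops in every infinite step.

\subsection{Filtered algebras}

Let $A$ be a domain with a filtration $K=A_0\subset A_1\subset\cdots$. Assume that $\gr A$ is generated by finitely many homogeneous elements which commute up to nonzero scalars. For now $\gr A$ need not be a domain. The algebra $A$ is noetherian; let $Q$ be its quotient division algebra.

Let $x_1,\dots,x_m\in A$ lift these generators, and let $w_1,\dots,w_m\geq1$ be their degrees. For $a\in\N^m$ put $x^a=x_1^{a_1}\cdots x_m^{a_m}$ and $\deg a=\sum w_ia_i$. Put also $w=\sum w_i$. The $x^a$ with $\deg a\leq n$ span $A_n$, and
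\begin{equation}\label{mult}
x^ax^b\in K^\times x^{a+b}+A_{\deg(a+b)-1}.
\end{equation}
Order $\N^m$ first by degree and then lexicographically. Let $A_{<a}$ and $A_{\leq a}$ be the spans of the $x^b$ with $b<a$ and with $b\leq a$. By \eqref{mult}, $A_{<a}x^b\subset A_{<a+b}$.

Fix a division subalgebra $E\subset Q$. For a nonzero finite dimensional left $E$-subspace $M\subset Q$, define
$$
\Sigma(M)=\{a\in\N^m:Mx^a\not\subset MA_{<a}\},\qquad s_M(n)=\#\{a\in\Sigma(M):\deg a\leq n\}.
$$
For $J\subset\{1,\dots,m\}$, let $\N^J$ be the set of vectors supported on $J$. Let $\gamma(M)$ be the largest size of a set $J$ with $\N^J\subset\Sigma(M)$. Finally, let $\gamma_E$ be the minimum of $\gamma(M)$ over all $M$.

\begin{Lem}\label{stair}
For every $M$ there is a constant $C_M$ such that, for all $n\geq1$ and all integers $0\leq\gamma\leq\gamma(M)$,
$$
(n/w)^{\gamma}\leq s_M(n)\leq\dim_EMA_n\leq C_Mn^{\gamma(M)}.
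$$
\end{Lem}

\begin{proof}
There are at least $(n/w)^{\#J}$ vectors in $\N^J$ with all entries at most $n/w$. This gives the first inequality. The space $MA_{\leq a}/MA_{<a}$ is a quotient of $M$, and it is nonzero exactly when $a\in\Sigma(M)$. Hence
$$
s_M(n)\leq\dim_EMA_n\leq s_M(n)\dim_EM.
$$
If $Mx^a\subset MA_{<a}$, then \eqref{mult} gives $Mx^{a+b}\subset MA_{<a+b}$ for every $b$. Thus $\Sigma(M)$ is the set of exponents outside a monomial ideal. By Dickson's lemma it is a finite union of sets $a+\N^J$, and each $J$ that occurs has $\N^J\subset\Sigma(M)$. Therefore $s_M(n)=O(n^{\gamma(M)})$.
\end{proof}

Taking $E=M=K$ shows that $|A_n|\asymp n^d$, where $d=\GK A$. In the next two propositions it is essential that the lower bound $(n/w)^{\gamma_E}$ does not depend on $M$.

\begin{Prop}\label{upperF}
Every division subalgebra $E\subset Q$ satisfies $(\Phi_{d-\gamma_E})$.
\end{Prop}

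\begin{proof}
Let $V$ be a subframe of $E$ and let $n\geq1$. By Lemma \ref{balls} there is $X=A_N$ with $n<N\leq2n$ and $|\partial_V(X)|\leq C|X|/n$.

Let $U\subset X$ be a nonzero subspace, and put $M=EU$. For $a\in\Sigma(M)$, right multiplication by $x^a$ induces a nonzero left $E$-linear map
$$
\psi_a:M\longrightarrow MA_{\leq a}/MA_{<a}.
$$
Since $U$ spans $M$, we have $\psi_a(U)\neq0$. Moreover $\psi_a(U)$ is the image of the $K$-space $UA_{\leq a}/UA_{<a}$. Summing over $a$ gives
$$
\sum_{a\in\Sigma(M),\ \deg a\leq n}|\psi_a(U)|\leq|UA_n|\leq|A_{3n}|.
$$
By Lemma \ref{stair} the sum has at least $(n/w)^{\gamma_E}$ terms. So some $a$ satisfies $|\psi_a(U)|\leq C'n^{d-\gamma_E}$, with $C'$ independent of $U$ and $n$. Compose $\psi_a$ with an $E$-linear functional that does not vanish on its image. We obtain an $E$-linear map $\phi_U:EU\to E$ with
$$
0<|\phi_U(U)|\leq C'n^{d-\gamma_E}.
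$$
By Lemma \ref{peel}, one of the spaces $W=\phi_U(U)$ has $|\partial_V(W)|\leq C|W|/n$.
\end{proof}

\begin{Prop}\label{strictF}
If $E\subset D\subset Q$ are division algebras and $D$ has infinite left dimension over $E$, then $\gamma_E>\gamma_D$.
\end{Prop}

\begin{proof}
Choose a left $E$-subspace $M$ with $\gamma(M)=\gamma_E$, and $0\neq y\in M$. Let $g_1,\dots,g_s\in D$ be left independent over $E$. Taking a common right denominator, we find $z\neq0$ and $c$ such that $y^{-1}g_iz\in A_c$ for all $i$. Then $g_izA_n\subset MA_{n+c}$.

By Lemma \ref{stair} for the left $D$-space $Dz$, the space $zA_n$ contains at least $(n/w)^{\gamma_D}$ elements $u_j$ that are left independent over $D$. The products $g_iu_j$ are left independent over $E$, so
$$
s\,(n/w)^{\gamma_D}\leq C_M(n+c)^{\gamma_E}\qquad\text{for all }n\geq 1.
$$
If $\gamma_E\leq\gamma_D$, letting $n\to\infty$ gives $s\leq C_Mw^{\gamma_D}$. This is impossible, because $s$ is arbitrary.
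\end{proof}

\subsection{Bimodules over Ore extensions}

In an Ore tower we replace the sets $\Sigma(M)$ by a homological invariant. The \emph{grade} of a finitely generated module $N$ over a noetherian ring $S$ is
$$
j_S(N)=\min\{i:\Ext^i_S(N,S)\neq0\},\qquad j_S(0)=\infty.
$$
It is unchanged by twisting with an automorphism of $S$, and it cannot decrease under Ore localization. By Rees's lemma, if $\pi\in S$ is a regular normal nonunit that kills $N$, then $j_S(N)=j_{S/\pi S}(N)+1$.

The ring $S$ is \emph{Auslander--Gorenstein} if it has finite injective dimension on both sides and, for every finitely generated left or right module $N$, all submodules of $\Ext^i_S(N,S)$ have grade at least $i$. We use the following standard results about such rings and their finitely generated modules \cite{ASZ,Bj,Ek,Le}.
\begin{itemize}
\item[(G1)] The class is closed under Ore extensions $S[t;\sigma,\delta]$ with $\sigma$ an automorphism, under localization at two-sided Ore sets of regular elements, and under factoring out a regular central nonunit.
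\item[(G2)] Nonzero modules have grade at most the injective dimension of $S$, and $j(N)=\min\{j(N'),j(N/N')\}$ for $N'\subset N$.
\item[(G3)] If $0\neq N=N_0\supset N_1\supset\cdots$, then $j(N_i/N_{i+1})>j(N)$ for all large $i$.
\item[(G4)] Call $N\neq0$ \emph{pure} if all its nonzero submodules have the same grade $j$. Then $N$ embeds in $\Ext^j_S(\Ext^j_S(N,S),S)$.
\item[(G5)] If $T=S[t;\sigma,\delta]$ is filtered by degree, then $j_T(L)=j_{\gr T}(\gr L)$ for every good filtration of a $T$-module $L$.
\end{itemize}
By (G2), every nonzero module contains a pure cyclic submodule. The functors $\Ext^i_S(-,S)$ commute with two-sided Ore localization. So (G4) shows that \emph{a pure module keeps its grade in any such localization in which it is nonzero}.

For an Ore tower $Q$ and an algebra $R$, put $Q_R=R^{\op}\otimes_KQ$. Right $Q_R$-modules are the same as $R$-$Q$-bimodules. Suppose that $R$ is a division algebra, or the valuation ring of a discrete valuation on one. Then $R$ is a principal ideal domain on both sides, hence Auslander--Gorenstein. By (G1), so is $Q_R$: a transcendental generator is adjoined by an Ore extension followed by a localization, and an algebraic generator of the bottom field is adjoined by factoring a monic central polynomial out of a polynomial ring.

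\begin{Lem}\label{layers}
Let $S$ be Auslander--Gorenstein and $T=S[t;\sigma,\delta]$, with $\sigma$ an automorphism. Let $L$ be a right $T$-module generated by a finitely generated $S$-submodule $L_0$. Put $F_i=L_0+L_0t+\cdots+L_0t^i$ and $L_i=F_i/F_{i-1}$. Then
$$
j_T(L)=\min\bigl\{j_S(L_0)+1,\ \sup_ij_S(L_i)\bigr\}.
$$
\end{Lem}

\begin{proof}
Multiplication by $t$ gives semilinear surjections $L_i\to L_{i+1}$. Since $L_0$ is noetherian, they are bijective from some index $p\geq1$ on. Hence $j_S(L_i)$ is nondecreasing, and constant for $i\geq p$. The submodule $\bigoplus_{i\geq p}L_i$ of $\gr L$ is isomorphic to $L_p\otimes_S\gr T$, so it has grade $j_S(L_p)$. The quotient has a filtration with factors $L_0,\dots,L_{p-1}$ killed by $t$, of grades $j_S(L_i)+1$. Apply (G2) and (G5).
\end{proof}

Say that a module is \emph{$g$-large} if all its nonzero finitely generated submodules have grade at most $g$. By (G2), a finitely generated module $L$ has a largest submodule of grade greater than $g$. The quotient $L^{(g)}$ by this submodule is $g$-large, and it is nonzero if $j(L)\leq g$.

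The \emph{coordinates} $t_1,\dots,t_\ell$ of an Ore tower consist of a transcendence basis of its bottom field, followed by the successive Ore variables. The next result takes the place of Proposition \ref{upperF}.

\begin{Prop}\label{upperT}
Let $Q$ be an Ore tower with coordinates $t_1,\dots,t_\ell$. Let $V$ be a subframe of a division algebra $R$, and let $N$ be a $g$-large $R$-$Q$-bimodule, where $0\leq g\leq\ell$. Suppose that $\varepsilon>0$ and that a nonzero subspace $X\subset N$ satisfies
$$
\beta_\ell(X):=|\partial_V(X)|+\sum_{i=1}^{\ell}\bigl(|X+Xt_i|-|X|\bigr)\leq\varepsilon|X|.
$$
Then some nonzero subspace $W\subset R$ satisfies
$$
|\partial_V(W)|\leq\varepsilon|W|,\qquad|W|\leq\varepsilon^{\ell-g}|X|.
$$
\end{Prop}

\begin{proof}
If $g=\ell$, apply Lemma \ref{peel} to any nonzero $R$-linear functionals $RU\to R$. Now let $g<\ell$, and use induction on $\ell$.

Suppose first that $Q$ equals its bottom field, and put $F=K(t_1,\dots,t_\ell)$. Since $\operatorname{Hom}_F(Q,F)\cong Q$, a finitely generated $Q_R$-module has the same grade over $F_R$. If $N'\subset N$ is a nonzero finitely generated $F_R$-submodule, then $N'Q$ is a finite sum of homomorphic images of $N'$. Thus $j(N')\leq j(N'Q)\leq g$, and we may replace $Q$ by $F$.

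So in all cases we may assume that $Q=Q'(t;\sigma,\delta)$ with $t=t_\ell$. Put
$$
S=Q'_R,\qquad T=S[t;\sigma,\delta],\qquad b=|X+Xt|-|X|\leq\varepsilon|X|.
$$
Let $U\subset X$ be a nonzero subspace, and put $L_0=US$ and $L=UT$. The localization of $L$ to $Q_R$ is the sub-bimodule $RUQ$ of $N$, so $j_T(L)\leq g$. Lemma \ref{layers} leaves two cases.

(a) $j_S(L_0)\leq g-1$. Let $\phi_U$ be the projection $L_0\to L_0^{(g-1)}$.

(b) $j_S(L_i)\leq g$ for every $i$. Put $U_i=U+Ut+\cdots+Ut^i$, and define $X_i$ in the same way. Each $X_i/X_{i-1}$ is a quotient of $X_1/X_0$, so $|U_i|\leq|X|+ib$. Since dimensions are integers, $|U_i/U_{i-1}|\leq b$ for some $i\geq1$. Multiplication by $t^i$ gives a semilinear surjection $L_0\to L_i^{(g)}\neq0$. Let $\phi_U$ be the projection of $L_0$ modulo its kernel. The target of $\phi_U$ is $g$-large. Since $U_{i-1}\subset F_{i-1}$, we have $|\phi_U(U)|\leq|U_i/U_{i-1}|\leq b$.

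In both cases $\phi_U$ is $S$-linear, and $\phi_U(U)\neq0$ because $U$ generates $L_0$. The function $\beta_{\ell-1}$ is a sum of boundaries with respect to subframes of $S$. By Lemma \ref{peel}, some $Z=\phi_U(U)$ has $\beta_{\ell-1}(Z)\leq\varepsilon|Z|$. Apply the induction hypothesis to $Z$. In case (a) it gives
$$
|W|\leq\varepsilon^{(\ell-1)-(g-1)}|Z|\leq\varepsilon^{\ell-g}|X|.
$$
In case (b) it gives $|W|\leq\varepsilon^{\ell-1-g}\,b\leq\varepsilon^{\ell-g}|X|$.
\end{proof}

\subsection{Division subalgebras of Ore towers}

Let $E$ be a division subalgebra of an Ore tower $Q$, and let $E\to R$ be a homomorphism to a division algebra. The ring $Q_R$ is free on both sides over $E^{\op}\otimes E$, so the latter is noetherian. Put
$$
h(E)=j_{E^{\op}\otimes E}(E).
$$
This is a variant of the invariants in \cite{YZ}. It depends only on $E$, and $h(E^{\op})=h(E)$. The bimodule $R\otimes_EQ$ is induced from $E$, so faithful flatness gives
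\begin{equation}\label{induced}
j_{Q_R}(R\otimes_EQ)=h(E).
\end{equation}
In particular, the simple $E$-$Q$-bimodule $Q$ is $h(E)$-large.

We need two properties of $h$. The first is obtained by enlarging the coefficient division algebra, in the spirit of \cite{Sc}.

\begin{Lem}\label{strictT}
If $E\subset D\subset Q$ are division algebras and $D$ is infinite dimensional over $E$ on one side, then $h(E)<h(D)$.
\end{Lem}

\begin{proof}
Since $Q^{\op}$ is also an Ore tower, we may assume that the left dimension is infinite. By Cohn's theorem on coproducts \cite[Chapter 5]{Co}, any division algebra $R\supset E$ can be amalgamated with $D$ over $E$ in a division algebra $R'$, so that multiplication $R\otimes_ED\to R'$ is injective.

Starting from $R_0=E$, repeat this construction. We obtain $R_0\subset R_1\subset\cdots$ and $E$-embeddings $\tau_i:D\to R_i$. Put $R=\bigcup R_i$, and define $\psi_i:R\otimes_ED\to R$ by $r\otimes q\mapsto r\tau_i(q)$. Let $N_i$ be the common kernel of $\psi_1,\dots,\psi_i$. It is an $R$-$D$-sub-bimodule.

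The left $R_i$-space $R_i\otimes_ED$ is infinite dimensional, so it meets $N_i$ nontrivially. On the other hand, $\psi_{i+1}$ is injective on it. Therefore $N_i/N_{i+1}\cong R$, with $D$ acting through $\tau_{i+1}$. Tensoring over $D$ with $Q$ gives an infinite descending chain in the cyclic bimodule $R\otimes_EQ$. By \eqref{induced}, this bimodule has grade $h(E)$ and all the factors have grade $h(D)$. Now apply (G3).
\end{proof}

The second property connects $h$ with the lower bound of Proposition \ref{lower}.

\begin{Prop}\label{flag}
If $E$ is a division subalgebra of an Ore tower $Q$ of length $\ell$, then $h(E)\leq\min\{\ell,e(E)\}$.
\end{Prop}

\begin{proof}
If $Q$ is a finitely generated field, then so is $E$, say of transcendence degree $r\leq\ell$. The commutative noetherian ring $E\otimes E$ has Krull dimension $r$, so $h(E)\leq r\leq e(E)$.

Now let $Q=Q'(t;\sigma,\delta)$, and use induction. The valuation $\nu=-\deg_t$ of $Q$ has residue algebra $Q'$. If $\nu$ is trivial on $E$, then $E$ embeds in $Q'$ and we are done. Otherwise let $\Lambda$ be the valuation ring of $E$, let $\pi$ generate its maximal ideal, and put $\bar E=\Lambda/\pi\Lambda$. Then $\bar E$ embeds in $Q'$ and $e(E)\geq e(\bar E)+1$. It suffices to show that $h(E)\leq h(\bar E)+1$.

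Put $S_0=Q'_\Lambda$, $S=Q'_E=S_0[\pi^{-1}]$ and $T=S[t;\sigma,\delta]$. Choose $0\neq y\in Q$ such that
$$
L=Ey\,Q'[t;\sigma,\delta]\ \text{ is pure over }T,\qquad P=\Lambda yQ'\ \text{ is pure over }S_0.
$$
To do so, first arrange the condition on $L$, and then replace $y$ by a generator of a pure submodule of $P$. The module $L$ localizes to $Q$, and $P$ localizes to $L_0=EyQ'$. By purity and Lemma \ref{layers},
$$
h(E)=j_T(L)\leq j_S(L_0)+1=j_{S_0}(P)+1.
$$
The factors of $P\supset\pi P\supset\pi^2P\supset\cdots$ are twists of $P/\pi P$. Thus (G3) gives
$$
j_{S_0}(P)+1\leq j_{S_0}(P/\pi P).
$$
Finally, $P/\pi P$ maps onto
$$
\{q\in Q:\nu(q)\geq\nu(y)\}\big/\{q\in Q:\nu(q)>\nu(y)\}.
$$
This is a one dimensional right $Q'$-space, on which $\Lambda$ acts through an embedding $\bar E\to Q'$. By \eqref{induced} and Rees's lemma, its grade over $S_0$ is $h(\bar E)+1$. By (G2), $j_{S_0}(P/\pi P)\leq h(\bar E)+1$, as required.
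\end{proof}

\section{Computations of isoperimetric profiles of subalgebras}

In Sections 3.1 and 3.2, $A$ is a domain of type (F) or (T), $d=\GK A$, and $Q$ is the quotient division algebra of $A$. Notice that $A^{\op}$ has the same type.

\subsection{Division subalgebras}

In type (F), $Q$ has a valuation $\nu$ whose value group is a subgroup of rank $d$ of a lexicographically ordered $\Z^m$. We recall the construction.

If $\gr A$ is a quantum skew polynomial algebra, the $x^a$ form a basis of $A$. For $0\neq q\in A$ with largest exponent $a$, put $\nu(q)=-(\deg a,a)$. By \eqref{mult} this is a valuation, and it extends to fractions.

If $\gr A$ is a commutative domain, its graded quotient ring is $F[z,z^{-1}]$. Here $z$ has positive degree, and $F$ is a finitely generated field of transcendence degree $d-1$. The leading symbol map extends multiplicatively to $Q^\times$. Choose a valuation $\nu'$ of $F$ with lexicographically ordered value group $\Z^{d-1}$, and put $\nu(q)=(-j,\nu'(f))$ when $q$ has symbol $fz^j$.

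The upper and lower bounds now meet.

\begin{Prop}\label{meet}
Let $E\subset Q$ be a division subalgebra. In type {\rm(F)},
$$
e(E)=d-\gamma_E=\operatorname{rank}\nu(E^\times).
$$
In type {\rm(T)}, $e(E)=h(E)$. In both cases $E$ satisfies $(\Phi_{e(E)})$, and $\Ld E=e(E)\leq d$.
\end{Prop}

\begin{proof}
In type (F), let $r=\operatorname{rank}\nu(E^\times)$. The values of the nonzero elements of $A$ generate $\nu(Q^\times)$. So there are $z_1,\dots,z_{d-r}\in A$ whose values are $\Z$-independent modulo $\nu(E^\times)$. For every $y\neq0$, the elements $yz_1^{a_1}\cdots z_{d-r}^{a_{d-r}}$ are left independent over $E$. Hence $\dim_EMA_n$ grows at least as fast as $n^{d-r}$ for every $M$, and Lemma \ref{stair} gives $\gamma_E\geq d-r$. By Lemma \ref{rank}(i), Proposition \ref{upperF} and Lemma \ref{convert}(i),
$$
r\leq e(E)\leq\Ld E\leq d-\gamma_E\leq r.
$$

In type (T), filter $A$ by the powers of a generating subframe. Let $V$ be a subframe of $E$. Apply Lemma \ref{balls} to a basis of $V$ together with the coordinates of $Q$. It gives $X\subset Q$ with $|X|\leq Cn^d$ and $\beta_d(X)\leq C|X|/n$. Proposition \ref{upperT}, with $R=E$, $N=Q$, $g=h(E)$ and $\varepsilon=C/n$, shows that $E$ satisfies $(\Phi_{h(E)})$. By Proposition \ref{flag} and Lemma \ref{convert}(i), $h(E)\leq d$ and
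$$
h(E)\leq e(E)\leq\Ld E\leq h(E).
$$
This proves the proposition in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Clearly $e(E^{\op})=e(E)$. So the first assertion follows from Proposition \ref{meet} for $A$ and $A^{\op}$. If $D$ is finite dimensional over $E$ on one side, Lemma \ref{rank}(ii) and the monotonicity of $\Ld$ give $\Ld D=\Ld E$. If the left dimension is infinite, then $e(D)>e(E)$, by Proposition \ref{strictF} in type (F) and by Lemma \ref{strictT} in type (T). If the right dimension is infinite, pass to opposite algebras.
\end{proof}

\subsection{Arbitrary subalgebras}

\begin{proof}[Proof of Theorem \ref{main1}]
If $B$ is not right Ore, choose nonzero $a,b\in B$ with $aB\cap bB=0$. For $V=K+Ka+Kb$ we have $|VW|\geq2|W|$ for all subspaces $W\subset B$. So the profile is linear.

Let $B$ be right Ore. By \cite[Corollary 2.2.2]{DA}, $B$ has a profile if and only if $E$ does, and then the two profiles agree. Theorem \ref{main2} for $K\subset E$ shows that $e=e(E)\geq1$. Proposition \ref{lower} supplies a subframe with the required lower bound. It remains to prove the upper bound for every subframe $V$ of $E$. If $e\geq2$, it follows from Proposition \ref{meet} and Lemma \ref{convert}(ii).

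Let $e=1$, and choose $u\in E$ of positive value for a discrete valuation. Then $u$ is transcendental over $K$, and $\Ld K(u)=\Ld E=1$. By Theorem \ref{main2}, $E=\bigoplus_{i=1}^kb_iK(u)$ for some finite $k$. Choose $0\neq f\in K[u]$ and $c\geq\deg f$ such that
$$
Vb_if\subset\sum_jb_jK[u]_{\leq c}\qquad\text{for all }i,
$$
where the subscript bounds the degree. Let $W=\bigoplus_ib_iK[u]_{<s}$. Then $V$ maps the subspace $\bigoplus_ib_ifK[u]_{<s-c}$, of codimension at most $kc$ in $W$, into $W$. Thus $|W|=ks$ and $|\partial_V(W)|\leq kc|V|$. By adding fewer than $k$ vectors to such a space we reach any dimension. Hence $I_*(\,\cdot\,;E,V)$ is bounded.
\end{proof}

\begin{Cor}\label{symbols}
Let $A$ have type {\rm(F)} with $\gr A$ commutative, and let $B\subset Q$ be an infinite dimensional right Ore subalgebra. Then $I_*(n;B)\sim n^{(e-1)/e}$, where $e$ is the transcendence degree of the field generated by the leading symbols of the nonzero elements of $B$.
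\end{Cor}

\begin{proof}
Let $F_1\subset F(z)$ be this field, and let $E$ be the quotient division algebra of $B$. The formula defining $\nu$, applied to terms of highest degree, gives a valuation of $F(z)$ with value group $\Z^d$. The symbols of $E$ span a graded ring whose fraction field is $F_1$, so the value group of $F_1$ is $\nu(E^\times)$. Let $r$ be its rank. Elements with independent values are algebraically independent, over $K$ and likewise over $F_1$. So $r\leq e$ and $d-r\leq d-e$. Thus $e=r=e(E)$.
\end{proof}

\subsection{Weyl algebras and enveloping algebras}

The $m$-th Weyl algebra, filtered by total degree, has type (F) with $d=2m$. So the possible profiles of infinite dimensional subalgebras of the $m$-th Weyl skew field are exactly
$$
1,\quad n^{1/2},\quad n^{2/3},\quad\dots,\quad n^{(2m-1)/2m},\quad n.
$$
The sublinear ones occur for the subalgebras generated by subsets of the standard generators. The linear one occurs by \cite{ML}. In particular Corollary \ref{symbols} applies to all infinite dimensional centralizers and algebras of invariants in this skew field.

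By the Poincar\'e--Birkhoff--Witt theorem, the enveloping algebra of any nonzero finite dimensional Lie algebra also has type (F).

\subsection{Quantized and twisted algebras}

The quantum skew polynomial algebras, quantum matrix algebras, quantum Weyl algebras and the two quantizations of $\mathcal U(\mathfrak{sl}_2)$ considered in \cite[Section 3.6]{DA} are filtered skew polynomial algebras \cite[Section 7]{Z1}. Thus the ordered monomials form a basis, and each $x_jx_i-p_{ij}x_ix_j$, for a suitable $p_{ij}\in K^\times$, is a combination of lexicographically smaller ordered monomials.

Only finitely many monomials occur in these relations. So we can give the generators positive integer weights for which the lower terms have strictly smaller weight. Filter by the weight of words. Then $\gr A$ is a quotient of a quantum skew polynomial algebra, and $A_n$ is spanned by the ordered monomials of weight at most $n$. These are independent, so the quotient map is an isomorphism and $A$ has type (F). The quantum group $GL_{q,p_{ij}}$ has the same quotient division algebra as the quantum matrix algebra, so it is covered too.

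For type (T), let $K$ be algebraically closed. Let $Y$ be an integral projective variety with an ample line bundle $\mathcal L$ and an automorphism $\sigma$ acting trivially on numerical classes of divisors. The twisted homogeneous coordinate ring $B(Y,\mathcal L,\sigma)$ of \cite{AV} has growth $\asymp n^{\dim Y+1}$ and quotient division algebra $K(Y)(t;\sigma)$. Hence it has type (T).

\section{Relations with the Gelfand--Kirillov dimension}

\subsection{Chains of division algebras}

Some growth hypothesis is needed in type (T). The group algebra of a poly-$\Z$ group of exponential growth has an Ore tower as its quotient division algebra, but its profile is $n/\log n$ (see \cite[Section 4.2]{DA}). Theorem \ref{main3} needs no such hypothesis.

\begin{proof}[Proof of Theorem \ref{main3}]
Let $\ell$ be the length of $Q$. Lemma \ref{strictT} and Proposition \ref{flag} give
$$
h(E_0)+k\leq h(E_k)\leq\min\{\ell,e(E_k)\}.
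$$
So (i) follows from Proposition \ref{lower}.

For (ii) we may assume that $\GK A<\infty$, so that $A$ is Ore on both sides. Filter $A$ by the powers of a generating subframe, and fix $s>\GK A$. We have $|A_{2n}|\leq(2n)^s$ for all large $n$. We also have $|A_{2n}|\leq2^s|A_n|$ for infinitely many $n$, since otherwise $\GK A\geq s$.

Let $V$ be a subframe of $E_0$. For these $n$, Lemma \ref{balls} gives $X\subset Q$ with $|X|\leq(2n)^s$ and $\beta_\ell(X)\leq C|X|/n$. Apply Proposition \ref{upperT} with $R=E_0$, $N=Q$, $g=h(E_0)$ and $\varepsilon=C/n\leq1$. Since $\ell-g\geq k$, we get a nonzero subspace $W\subset E_0$ with
$$
|W|\leq C'n^{s-k},\qquad|\partial_V(W)|\leq C|W|/n.
$$
By Lemma \ref{convert}(i), $\Ld E_0\leq s-k$. Now let $s$ decrease to $\GK A$.
\end{proof}

\begin{Cor}
Let $A$ be a domain of finite $GK$-dimension that embeds in an Ore tower. Every proper chain $E_0\subset\cdots\subset E_k$ in the quotient division algebra of $A$ has $k\leq\GK A$.
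\end{Cor}

\begin{proof}
The embedding extends to the quotient division algebra $D$ of $A$. By Theorem \ref{main3}(i), $k\leq\Ld E_k\leq\Ld D\leq\GK A$.
\end{proof}

This applies to all subalgebras of finite $GK$-dimension in the quotient division algebra of a poly-$\Z$ group algebra, and in $K(Y)(t;\sigma)$ for an arbitrary birational automorphism $\sigma$.

\subsection{The general case}

Our upper bounds start from a subspace that is almost invariant on both sides, and they produce one that is only known to be almost invariant on the left. This is why we cut down from $Q$ to each subalgebra in a single step, and compare subalgebras by computing their profiles exactly. The method does not settle the following question, even inside an Ore tower with no order of type (T).

\begin{Ques}
Let $E\subset D$ be division algebras. Suppose that $D$ is finitely generated as a division algebra and is infinite dimensional over $E$ on both sides. Is $\Ld D\geq\Ld E+1$?
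\end{Ques}

\end{document}
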